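\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\row}{\mathrm{row}}

\title{Reconstruction from Small Cards for Bounded Shrub-Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k$-deck of a graph is the multiset of its induced subgraphs on $k$
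vertices. Kelly conjectured in 1957 that, for each fixed $\ell$, every
sufficiently large $n$-vertex graph is determined by its $(n-\ell)$-deck. The
case $\ell=1$ is the Reconstruction Conjecture for large graphs. We prove
Kelly's conjecture for every class of bounded tree-depth, and more generally of
bounded shrub-depth, using far smaller subgraphs than it allows. We show that a
graph is determined by its $k$-deck for: (i) $k=O(\sqrt n)$, in any class of
bounded shrub-depth; (ii) $k=d^{O(d^2)}\sqrt n$, if it has tree-depth $d$;
(iii) $k=O(1)$, in any class of bounded vertex integrity. In particular, the
exponent of $n$ does not grow with the depth.

Together with two lower bound constructions, this classifies all classes that
are closed under subgraphs. The value of $k$ that such a class requires is
constant if its vertex integrity is bounded, is more than $n/2$ if its
tree-depth is unbounded, and lies between $n^{1/4-o(1)}$ and $O(\sqrt n)$
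otherwise. For hereditary classes without large flipped half-graphs we obtain
the same jump from $O(\sqrt n)$ to $n/2$, with shrub-depth as the dividing
line.
\end{abstract}

\section{Introduction}

A reconstruction problem asks whether an object can be recovered from an
unordered list of its parts. For graphs, the parts are usually the induced
subgraphs on $k$ vertices, given up to isomorphism. They are called
\emph{cards}, and their multiset is the \emph{$k$-deck}. The Reconstruction
Conjecture of Kelly and Ulam \cite{Kelly57,Ulam60} asserts that every graph on
$n\ge 3$ vertices is determined by its $(n-1)$-deck. Kelly \cite{Kelly57} also
conjectured that, for every $\ell$, the $(n-\ell)$-deck suffices once $n$ is
large enough. Both conjectures are open, and most work on them proceeds one
graph class at a time \cite{Bondy91,KostochkaW21}.

Once a class is fixed, it is natural to ask how small the cards can be. The
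answer is often disappointing. N\'ydl \cite{Nydl92} showed that for no
$\alpha<1$ do cards of size $\alpha n$ determine all large graphs, and even
disjoint unions of paths may need cards on more than $n/2$ vertices
\cite{SpinozaW19}. So, for a class to be reconstructible from cards of
sublinear size, it is not enough to have bounded degree, treewidth, or
pathwidth.

The earlier positive results closest to ours work by recovering a list of
integers from its symmetric functions. Spinoza and West \cite{SpinozaW19}
showed in this way that a complete $r$-partite graph is determined by its
$(r+1)$-deck. Groenland, Johnston, Scott, and Tan \cite{GroenlandJST} showed
that the degree sequence of any graph is determined by cards of size
$O(\sqrt{n\log n})$. Such arguments reconstruct the whole graph when it is
essentially a list of integers, as is the case for a disjoint union of stars or
cliques.

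These examples sit at the bottom of a standard hierarchy. A graph has small
\emph{vertex integrity} if deleting a few vertices leaves only small
components. It has small \emph{tree-depth} if it can be erased in a few rounds,
each of which deletes one vertex from every component. Equivalently, it has no
long path \cite{NesetrilO12}. \emph{Shrub-depth} \cite{GanianHNOM19} is the
dense analogue of tree-depth, in which a round may complement the edges inside
a vertex set. Each notion is more general than the previous one. To our
knowledge, even the case $\ell=1$ of Kelly's conjecture was not known for
classes of bounded tree-depth. There are two difficulties. First, these graphs
are nested multisets, so we must control a loss at each level of nesting.
Second, the nesting is not marked on the cards.

\subparagraph*{Our results} Let $\rho(G)$ be the least $k$ for which the
$k$-deck of $G$ determines $G$ among all graphs. For a graph $G$ on $n$
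vertices we prove the following:

\begin{enumerate}
\item In every class of bounded shrub-depth, $\rho(G)=O(\sqrt n)$.
\item If $G$ has tree-depth at most $d$, where $d\ge2$, then
$\rho(G)\le d^{O(d^2)}\sqrt n$.
\item In every class of bounded vertex integrity, $\rho(G)=O(1)$.
\end{enumerate}

The first result settles Kelly's conjecture for all classes of bounded
shrub-depth. The second implies that a counterexample to the Reconstruction
Conjecture would have to contain a path on
$\Omega(\sqrt{\log n/\log\log n})$ vertices.

We prove by induction on the depth that distinct connected graphs with $\mu$
vertices \emph{in total} have linearly independent counts of connected induced
subgraphs of size $O(\sqrt\mu)$. The exponent survives the induction because of
a trade-off. If the multiplicity of a component takes $v$ different values,
then interpolating over these values multiplies the card size by about $v$. But
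such a component occurs $\Omega(v^2)$ times, and the square root turns this
into a saving of the same order. To descend one level, we find an induced
subgraph of bounded size such that \emph{every} copy of it exposes the top
level of a decomposition, and such that all copies together expose only a
bounded number of different ones.

We also show that these are the right classes to consider. A class closed under
subgraphs has $\rho(G)=O(1)$ if and only if it has bounded vertex integrity,
and $\rho(G)=o(n)$ if and only if it has bounded tree-depth
(Theorem~\ref{thm:monotone}). A hereditary class without large flipped
half-graphs has $\rho(G)=o(n)$ if and only if it has bounded shrub-depth
(Theorem~\ref{thm:hereditary}). We do not determine the best exponent in the
intermediate case, which we only place between $1/4$ and $1/2$.

\subparagraph*{Related work} The study of small cards goes back to Manvel
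\cite{Manvel74} and is surveyed by Kostochka and West \cite{KostochkaW21}.
Kelly's conjecture is known for trees \cite{GroenlandJST}, for graphs of
maximum degree two \cite{SpinozaW19}, and for disjoint unions of cliques
\cite{Nydl85}, and its conclusion holds for almost all graphs \cite{Muller76}.
A square root also appears in the analogous problem for words, where Krasikov
and Roditty \cite{KrasikovR97} showed that the subsequences of length
$O(\sqrt n)$ determine a word of length $n$.

Our treatment of dense graphs uses ideas from finite model theory. Flips that
are specified by adjacency to a few vertices were used by Bonnet et al.\
\cite{BonnetDGKMST22}. Canonical decompositions for bounded shrub-depth were
obtained by Ohlmann, Pilipczuk, Przybyszewski, and Toru\'nczyk
\cite{OhlmannPPT23} using stability theory. Those are defined by first-order
formulas, whereas we need a decomposition that can be certified inside one
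card. Our Lemmas~\ref{lem:saturate} and~\ref{lem:shrubscheme} are finite
versions of two standard model-theoretic arguments: passing to an existentially
closed structure, and passing to points of maximum Cantor--Bendixson rank. No
knowledge of model theory is needed to read them.

\section{Definitions and Preliminaries}

Graphs are finite and simple, and connected graphs are non-empty. We write
$|G|$ for the number of vertices of $G$ and $[m]$ for $\{1,\ldots,m\}$. For a
finite set $\cF$ of graphs we let $\|\cF\|=\sum_{C\in\cF}|C|$. A class is
\emph{hereditary} if it is closed under induced subgraphs and \emph{monotone}
if it is closed under subgraphs. An \emph{obstruction} of a hereditary class is
a graph outside the class all of whose proper induced subgraphs are in it. An
\emph{embedding} is an isomorphism onto an induced subgraph, and $s(F,G)$ is
the number of sets $U\subseteq V(G)$ with $G[U]\cong F$. For vertex-colored
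graphs, isomorphisms must preserve colors.

\begin{defi}
For $1\le k\le |G|$, the \emph{$k$-deck} of $G$ is the multiset of the
isomorphism classes of the graphs $G[U]$ with $|U|=k$. We let $\rho(G)$ be the
least $k$ such that every graph with the same $k$-deck as $G$ is isomorphic to
$G$. For a class $\cC$ we let
$\rho_\cC(n)=\max\{\rho(G): G\in\cC,\ 1\le |G|\le n\}$.
\end{defi}

The following facts are classical. The first is due to Kelly \cite{Kelly57} and
the second goes back to Whitney \cite{Whitney32}.

\begin{lem}\label{lem:kelly}
If $G$ and $H$ have the same $k$-deck, then $s(F,G)=s(F,H)$ for all $F$ with
$|F|\le k$. Furthermore, if this equality holds for all connected $F$ with
$|F|\le k$, then it holds for all $F$ with $|F|\le k$.
\end{lem}

\begin{proof}
The number of cards determines $n=|G|$, and each copy of $F$ lies in
$\binom{n-|F|}{k-|F|}$ cards. For the second claim, let $F$ have components
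$F_1,\ldots,F_r$. The product $\prod_i s(F_i,G)$ counts $r$-tuples of vertex
sets. Grouping the tuples by their union expresses it as a positive multiple of
$s(F,G)$ plus a combination of counts of graphs with at most $|F|$ vertices and
fewer than $r$ components. The coefficients do not depend on $G$, so the claim
follows by induction on $r$.
\end{proof}

In particular, $G$ is determined by its $k$-deck whenever
$\rho(G)\le k\le |G|$.

The \emph{vertex integrity} of $G$ is the minimum, over $S\subseteq V(G)$, of
$|S|$ plus the size of a largest component of $G-S$. The \emph{tree-depth}
$\td(G)$ is $0$ if $G$ has no vertices, is $1+\min_v\td(G-v)$ if $G$ is
connected, and is the maximum over the components otherwise. A graph of
tree-depth $d$ has a path on $d$ vertices and no path on $2^d$ vertices
\cite{NesetrilO12}. We write $\cT_d$ for the class of graphs of tree-depth at
most $d$.

\begin{defi}\label{def:model}
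An \emph{$(m,d)$-model} of $G$ consists of a labeling $\lambda:V(G)\to[m]$,
partitions $\cP_0=\{V(G)\},\cP_1,\ldots,\cP_d$ of $V(G)$, each refining the
previous one, and symmetric functions $R_0,\ldots,R_d:[m]^2\to\{0,1\}$, such
that:
\begin{enumerate}
\item $\lambda$ is injective on each part of $\cP_d$;
\item distinct vertices $u,v$ are adjacent if and only if
$R_i(\lambda(u),\lambda(v))=1$, where $i$ is the largest index for which $u$
and $v$ are in the same part of $\cP_i$.
\end{enumerate}
We write $\cM(m,d)$ for the class of graphs that have an $(m,d)$-model. A class
has \emph{bounded shrub-depth} if it is contained in some $\cM(m,d)$.
\end{defi}

The tree-models of \cite{GanianHNOM19} are the models in which $\cP_d$ consists
of singletons. We can always append such a partition, so our notion of bounded
shrub-depth is the usual one. The classes $\cM(m,d)$ are hereditary, and
$\cM(m,0)$ consists of the graphs with at most $m$ vertices. Our upper bounds
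use two known results on obstructions.

\begin{thm}[Ganian et al.\ \cite{GanianHNOM19}]\label{thm:ganian}
Every hereditary class of bounded shrub-depth has finitely many obstructions
and does not contain all paths. In particular, its connected members have
bounded diameter.
\end{thm}

More precisely, \cite{GanianHNOM19} proves this for the graphs with a
tree-model of given depth and number of labels, and shows that these graphs are
well-quasi-ordered by induced subgraphs. The statement for hereditary
subclasses follows.

\begin{thm}[Chen et al.\ \cite{Chen21}]\label{thm:chen}
The obstructions of $\cT_d$ have at most $(d+1)^{O(d)}$ vertices.
\end{thm}

Let $\Gamma$ be a finite set of \emph{types} and let $\Phi:\Gamma^2\to\{0,1\}$
be symmetric. A \emph{typing} of $G$ is a function $\sigma:V(G)\to\Gamma$. The
\emph{flip} $G^\sigma$ is obtained from $G$ by reversing the adjacency of every
pair of distinct vertices $u,v$ with $\Phi(\sigma(u),\sigma(v))=1$. The
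function $\Phi$ will be clear from the context. We are interested in typings
that can be read off from a copy of a small graph.

\begin{defi}\label{def:scheme}
A \emph{scheme} consists of a graph $P$, called its \emph{pattern}; a set
$\Gamma$ and a function $\Phi$ as above, with a type $0\in\Gamma$ such that
$\Phi(0,\cdot)=0$; and a function $\gamma$ from pairs of subsets of $V(P)$ to
$\Gamma$ such that $\gamma(\emptyset,\emptyset)=0$. Every embedding $f$ of $P$
into a graph $C$ defines a typing of $C$ by
\[ \sigma_f(u)=\gamma\big(f^{-1}(N(u)),\,f^{-1}(\{u\})\big). \]
For a family $\cF$ and a class $\cB$, we have a \emph{$(p,q)$-scheme from $\cF$
to $\cB$} if the following hold:
\begin{enumerate}
\item[(S1)] $|P|\le p$ and $P$ embeds into at least one member of $\cF$.
\item[(S2)] For every $C\in\cF$ and every embedding $f:P\to C$, all components
of $C^{\sigma_f}$ are in $\cB$.
\item[(S3)] For every $C\in\cF$, the embeddings $f:P\to C$ define at most $q$
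distinct typings.
\end{enumerate}
\end{defi}

Thus $\sigma_f(u)$ depends only on which vertices of $f(P)$ are adjacent or
equal to $u$. A vertex of non-zero type lies in $f(P)$ or has a neighbor there,
and a vertex of type $0$ keeps its neighborhood in the flip.

We now formulate the statement that we will prove by induction. It concerns
vertex-colored graphs over an arbitrary finite set of colors, some of which are
declared to be \emph{marked}. A vertex is marked if its color is, and a colored
graph is \emph{marked} if it has a marked vertex. We say that a colored graph
is in a class if its underlying graph is.

\begin{defi}\label{def:independent}
A class $\cA$ is \emph{$\kappa$-independent} if the following holds for every
choice of colors and marked colors. Let $\cF$ be a finite set of pairwise
non-isomorphic connected marked graphs in $\cA$, and let $(a_C)_{C\in\cF}$ be a
non-zero real vector. Then there is a connected marked graph $F$ such that
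\[ |F|\le\kappa\sqrt{\|\cF\|}\qquad\text{and}\qquad
\sum_{C\in\cF}a_C\,s(F,C)\ne0. \]
\end{defi}

Equivalently, the vectors $(s(F,C))_{C\in\cF}$, for connected marked $F$ with
$|F|\le\kappa\sqrt{\|\cF\|}$, span $\mathbb R^{\cF}$. Taking for $F$ a largest
graph $C$ with $a_C\neq0$ gives the base case of the induction.

\begin{obs}\label{obs:base}
A class whose connected members have at most $m$ vertices is $m$-independent.
\end{obs}

\section{Reconstruction of Graphs of Bounded Shrub-Depth, Tree-Depth and Vertex
Integrity}

This section is devoted to the following three upper bounds.

\begin{thm}\label{thm:shrub}
For every class $\cC$ of bounded shrub-depth there is a constant $c$ such that
every $G\in\cC$ on $n$ vertices has $\rho(G)\le c\sqrt n$.
\end{thm}

\begin{thm}\label{thm:td}
Let $d\ge2$. Every graph $G$ on $n$ vertices with $\td(G)\le d$ has
$\rho(G)\le d^{O(d^2)}\sqrt n$.
\end{thm}

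\begin{thm}\label{thm:vi}
For every class $\cC$ of bounded vertex integrity there is a constant $c$ such
that every $G\in\cC$ has $\rho(G)\le c$.
\end{thm}

The first two have an immediate consequence.

\begin{cor}
Kelly's conjecture holds for every class of bounded shrub-depth: its members on
$n\ge\ell+O(\sqrt\ell)$ vertices are determined by their $(n-\ell)$-decks.
Moreover, there is an $\varepsilon>0$ such that, for large $n$, every
$n$-vertex graph $G$ with $\td(G)\le\varepsilon\sqrt{\log n/\log\log n}$ has
$\rho(G)\le n^{2/3}$.
\end{cor}

The proofs have an algebraic part and a structural part. The algebraic part
consists of Lemmas~\ref{lem:isolate} and~\ref{lem:step}. The first passes from
connected graphs to their disjoint unions: in any set of such unions, some
member can be singled out by a polynomial in the counts of small subgraphs. The
second applies this polynomial to the flips given by a scheme and sums over all
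copies of the pattern. We mark the vertices of non-zero type, so every subgraph
counted by the polynomial is attached to the copy of the pattern. This turns a
product of counts back into a combination of counts of connected graphs.

The structural part constructs the schemes. For tree-depth this is short
(Lemma~\ref{lem:tdscheme}), because only a few vertices can be deleted first in
an optimal decomposition. For shrub-depth there may be very many suitable
flips, and most of the work goes into achieving (S3)
(Lemma~\ref{lem:shrubscheme}).

A \emph{count polynomial of weight at most $w$} is a real linear combination of
products $s(F_1,\cdot)\cdots s(F_r,\cdot)$, where $r\ge0$, the graphs $F_i$ are
connected and marked, and $\sum_i|F_i|\le w$.

\begin{lem}\label{lem:isolate}
Let $\cB$ be $\kappa$-independent. Let $\cX$ be a non-empty finite set of
pairwise non-isomorphic colored graphs, all of whose components are marked and
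in $\cB$. Then there are an $X_0\in\cX$ and a count polynomial $\Psi$ of weight
at most $5\kappa\sqrt{\|\cX\|}$ such that $\Psi(X_0)=1$ and $\Psi(X)=0$ for all
other $X\in\cX$.
\end{lem}

\begin{proof}
We use induction on the number of members of $\cX$. If there is only one, take
$\Psi=1$. Otherwise, let $\nu=\|\cX\|$, and let $n_K(X)$ be the number of
components of $X$ isomorphic to the colored graph $K$. Let $\cK$ be the set of
those $K$, up to isomorphism, for which $n_K$ is not constant on $\cX$. This
set is non-empty. Choose $K_0\in\cK$ so that the number $v\ge2$ of distinct
values of $n_{K_0}$ on $\cX$ is minimum.

For each $K\in\cK$, the function $n_K$ takes at least $v$ distinct non-negative
integer values, so $\sum_{X\in\cX}n_K(X)\ge v(v-1)/2$. Therefore
\begin{equation}\label{eq:mass}
\|\cK\|\le\frac{2\nu}{v(v-1)}.
\end{equation}
Since $\cB$ is $\kappa$-independent, there is a linear combination $\varphi$ of
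functions $s(F,\cdot)$, with $F$ connected and marked and
$|F|\le\kappa\sqrt{\|\cK\|}$, which is $1$ on $K_0$ and $0$ on the rest of
$\cK$. Counts of connected graphs are additive over components, and the
components outside $\cK$ contribute equally to all $X\in\cX$. Hence
$\varphi-n_{K_0}$ is constant on $\cX$, and $\varphi$ takes exactly $v$ values
there.

Among the $v$ non-empty level sets of $\varphi$ in $\cX$, choose one, $\cX'$,
with $\|\cX'\|\le\nu/2$. By interpolation, the indicator function of $\cX'$ on
$\cX$ is a polynomial of degree $v-1$ in $\varphi$. By \eqref{eq:mass}, it is a
count polynomial of weight at most
\[ (v-1)\,\kappa\sqrt{\frac{2\nu}{v(v-1)}}\le\kappa\sqrt{2\nu}. \]
We multiply it by the polynomial that the inductive hypothesis gives for
$\cX'$. The product has the required values, and its weight is at most
$\kappa\sqrt{2\nu}+5\kappa\sqrt{\nu/2}=\frac{7}{\sqrt2}\kappa\sqrt\nu
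\le5\kappa\sqrt\nu$.
\end{proof}

\begin{lem}\label{lem:step}
Let $p,q\ge1$. Let $\cB$ be a $\kappa$-independent hereditary class whose
obstructions have at most $p$ vertices, and let $\cA$ be a class whose
connected members have diameter at most $p$. Suppose that every non-empty
finite family of connected graphs in $\cA\setminus\cB$ has a $(p,q)$-scheme to
$\cB$. Then $\cA$ is $(3p^2+5\kappa\sqrt q)$-independent.
\end{lem}

\begin{proof}
Let $\cF$ and $(a_C)$ be as in Definition~\ref{def:independent}. We may assume
that all $a_C$ are non-zero. If all members of $\cF$ are in $\cB$, we are done.
Otherwise, take a $(p,q)$-scheme, with pattern $P$, for the underlying graphs
of the members outside $\cB$.

We first enlarge the pattern. In some member outside $\cB$ we can find a copy
of $P$, an obstruction of $\cB$, and a marked vertex. Join the marked vertex by
shortest paths to all vertices of the first two. The vertices used induce a
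connected marked graph $Q$ with $|Q|\le1+2p^2\le3p^2$. We regard $P$ as an
induced subgraph of $Q$. For a color-preserving embedding $g$ of $Q$, we write
$\sigma_g$ for the typing defined by $g|_P$. Note that $Q$ embeds into no graph
of $\cB$, so (S2) and (S3) apply to all its embeddings into members of $\cF$.

For a colored graph $C$ and an embedding $g:Q\to C$, let $X(C,g)$ be the graph
$C^{\sigma_g}$ in which each vertex is colored by the pair consisting of its
old color and its type. Such a pair is marked if and only if the type is not
$0$. Let $\cX$ be the set of all $X(C,g)$ with $C\in\cF$, up to isomorphism. It
is non-empty, and $\|\cX\|\le q\|\cF\|$ by (S3). By (S2), all components of
members of $\cX$ are in $\cB$. They are also marked. Indeed, a component with
only vertices of type $0$ is also a component of $C$, so it is all of $C$, and
this would give $C\in\cB$.

We can therefore apply Lemma~\ref{lem:isolate} to obtain $X_0$ and $\Psi$. For
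every colored graph $C$ define
\[ \Theta(C)=\sum_{g:Q\to C}\Psi\big(X(C,g)\big). \]
The colors of $X(C,g)$ allow us to undo the flip, so $X(C,g)$ determines $C$ up
to isomorphism. Thus $X_0$ arises from exactly one member of $\cF$. The
function $\Theta$ is positive on this member and zero on the others, so
$\sum_{C}a_C\Theta(C)\ne0$.

It remains to show that $\Theta$ is a linear combination of functions
$s(F,\cdot)$ with $F$ connected and marked and
$|F|\le3p^2+5\kappa\sqrt{q\|\cF\|}$, since one of these graphs $F$ then has the
required property. Consider a product $s(F_1,\cdot)\cdots s(F_r,\cdot)$
appearing in $\Psi$. Its sum over $g$ counts the tuples $(g,U_1,\ldots,U_r)$
with $X(C,g)[U_i]\cong F_i$ for all $i$. We group these tuples by the set
$W=g(V(Q))\cup U_1\cup\dots\cup U_r$, whose size satisfies the claimed bound.
The types of the vertices of $W$ can be computed inside $C[W]$. Hence the
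number of tuples with union $W$ depends only on the isomorphism class of the
colored graph $C[W]$.

Finally, if there is such a tuple, then $C[W]$ is marked and connected. It is
marked because it contains a copy of $Q$. For connectivity, let $u\in U_i$.
Since $F_i$ is connected and marked, $C^{\sigma_g}[U_i]$ has a path from $u$ to
a vertex $u'$ of non-zero type, all of whose other vertices have type $0$.
Every edge of this path has an endpoint of type $0$, so it is also an edge of
$C$. The vertex $u'$ lies in the connected graph $g(Q)$ or has a neighbor
there.
\end{proof}

The next lemma translates independence into reconstruction.

\begin{lem}\label{lem:deck}
Let $\cA$ be a $\kappa$-independent hereditary class whose obstructions have at
most $p$ vertices, where $p$ is a positive integer. Then every $G\in\cA$ on $n$
vertices has $\rho(G)\le\max\{p,\kappa\sqrt{2n}\}$.
\end{lem}

\begin{proof}
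Let $k$ be the integer part of this bound. We may assume that $k\le n$. Let $H$
have the same $k$-deck as $G$. By Lemma~\ref{lem:kelly}, $H$ has $n$ vertices
and contains no obstruction, so $H\in\cA$. Give all vertices the same marked
color. Let $a_C$ be the multiplicity of $C$ as a component of $G$ minus its
multiplicity as a component of $H$. The graphs $C$ with $a_C\ne0$ have at most
$2n$ vertices in total. If there are any, we obtain a connected $F$ with
$|F|\le k$ and $s(F,G)-s(F,H)=\sum_Ca_Cs(F,C)\ne0$, which contradicts
Lemma~\ref{lem:kelly}. So $G\cong H$.
\end{proof}

We turn to the construction of schemes, starting with tree-depth. The
observation that a single obstruction contains all possible roots is known
(see, e.g., \cite{NadaraPS22}). What we add is a pattern with a vertex that is
a root in every copy.

\begin{lem}\label{lem:tdscheme}
Let $d\ge2$ and suppose that the obstructions of $\cT_{d-1}$ have at most $b$
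vertices. Then every non-empty family $\cF$ of connected graphs of tree-depth
exactly $d$ has a $(b^2,b)$-scheme to $\cT_{d-1}$.
\end{lem}

\begin{proof}
Call $r$ a \emph{root} of $C\in\cF$ if $\td(C-r)\le d-1$. Every member has a
root, and every root lies in every copy of every obstruction of $\cT_{d-1}$. In
particular, a member has at most $b$ roots.

Let $P$ be an obstruction that embeds into a member of $\cF$. For an embedding
$f$ of $P$ into a member, let $Z(f)$ be the non-empty set of vertices $x$ of
$P$ such that $f(x)$ is a root. Choose $C\in\cF$ and $f:P\to C$ with $|Z(f)|$
minimum. For each $x\in V(P)\setminus Z(f)$, choose an obstruction in $C-f(x)$.
Let $Q$ be the subgraph of $C$ induced by $f(P)$ and these obstructions, so
that $|Q|\le b^2$.

For any embedding $g$ of $Q$ into a member, the added obstructions show that
$Z(g\circ f)\subseteq Z(f)$, and minimality gives equality. Fix $x\in Z(f)$.
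Then $r=g(f(x))$ is a root for every $g$. We use $Q$ as the pattern, and give
type $2$ to $r$, type $1$ to its neighbors, and type $0$ to all other vertices.
Let $\Phi$ be $1$ exactly on $(1,2)$ and $(2,1)$. The flip deletes the edges at
$r$, which proves (S2). The typing is determined by $r$, which proves (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
By Observation~\ref{obs:base}, $\cT_1$ is $1$-independent. By
Theorem~\ref{thm:chen} and Lemma~\ref{lem:tdscheme}, we can apply
Lemma~\ref{lem:step} to $\cA=\cT_d$ and $\cB=\cT_{d-1}$, with
$p=\max\{b^2,2^d\}$ and $q=b$, where $b=d^{O(d)}$. Each application multiplies
$\kappa$ by at most $d^{O(d)}$, so $\cT_d$ is $d^{O(d^2)}$-independent.
Lemma~\ref{lem:deck} completes the proof.
\end{proof}

For shrub-depth we need a general way to enlarge a pattern until all its copies
have the same surroundings. A \emph{$t$-extension} of $P$ is a graph that
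contains $P$ as an induced subgraph and has at most $t$ further vertices. We
identify two $t$-extensions if some isomorphism between them fixes $P$
pointwise. An embedding of $P$ \emph{realizes} a $t$-extension if it extends to
an embedding of it.

\begin{lem}\label{lem:saturate}
Suppose that $P$ embeds into a member of a family $\cF$, and let $t\ge1$. Then
there is a graph $Q$, containing $P$ as an induced subgraph, such that:
\begin{enumerate}
\item $Q$ embeds into a member of $\cF$, and $|Q|$ is bounded by a function of
$|P|$ and $t$;
\item for every embedding $g$ of $Q$ into a member of $\cF$, every
$t$-extension realized by $g|_P$ is realized by the inclusion $P\to Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of $t$-extensions is bounded by a function of $|P|$ and $t$. Among
all embeddings of $P$ into members of $\cF$, choose one that realizes as many
of them as possible. Let $Q$ be induced by its image and by one witness for
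each $t$-extension that it realizes. For every $g$, the embedding $g|_P$
realizes all these $t$-extensions, so by maximality it realizes no others.
\end{proof}

We call $Q$ a \emph{$t$-saturation} of $P$. For the next three lemmas we fix
$m,d\ge1$, and \emph{bounded} means bounded by a function of $m$ and $d$. Let
\[ \Gamma=\{0,1\}^m,\qquad m'=2^{m+1}m^2,\qquad \cB=\cM(m',d-1), \]
where the type $0$ is the zero vector. Let $\cB^*$ be the hereditary class of
graphs all of whose components are in $\cB$. It has bounded shrub-depth: take
the components as $\cP_1$, and include in the label of each vertex the
functions $R_i$ of the model of its component. By Theorem~\ref{thm:ganian}, we
can fix a bounded $t\ge2$ such that all obstructions of $\cB^*$ have at most
$t$ vertices. Condition (S2) says that $C^{\sigma_f}$ contains none of them.

\begin{lem}\label{lem:first}
Every non-empty family $\cF\subseteq\cM(m,d)$ has a scheme to $\cB$, with set
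of types $\Gamma$, that satisfies (S1) for a bounded $p$ and satisfies (S2).
\end{lem}

\begin{proof}
Let $P_0$ be the graph with no vertices, and for $i=0,\ldots,3m$ let $P_{i+1}$
be a $t$-saturation of $P_i$. Fix an $(m,d)$-model of $P_{3m+1}$. In this
proof, a \emph{part} is a part of its partition $\cP_1$. For $a\in[m]$, let
$n_i(a)$ be the minimum of $3$ and the number of parts that contain a vertex of
$P_i$ with label $a$. These numbers are non-decreasing in $i$, and their sum
over $a$ is at most $3m$. So there is an $i\le3m$ with $n_i=n_{i+1}$. Our
pattern is $P=P_{i+1}$.

Call a label $a$ \emph{frequent} if $n_i(a)=3$, \emph{rare} if
$n_i(a)\in\{1,2\}$, and \emph{absent} otherwise. Absent labels do not occur in
$P$. For each frequent label, choose three representatives in $P_i$ that have
this label and lie in distinct parts. For each rare label, choose one
representative in $P_i$ with this label. For an embedding $f$ of $P$, let the
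$a$-th coordinate of $\sigma_f(u)$ be $1$ if and only if $u$ is adjacent to the
images of more than half of the representatives of $a$. For absent $a$ this
coordinate is $0$.

We first analyze the typing $\sigma$ of $P$ itself, defined by the identity
embedding. For a label $b$, let $\row(b)\in\Gamma$ have $a$-th coordinate
$R_0(a,b)$ if $a$ is not absent, and $0$ otherwise. Call a part
\emph{exceptional} if it contains a vertex of $P$ with a rare label. There are
at most $2m$ such parts. For every vertex $u$ of $P$ we have:
\begin{enumerate}
\item[(a)] $\sigma(u)_a=R_0(a,\lambda(u))$ for every frequent $a$, because at
least two representatives of $a$ lie outside the part of $u$.
\item[(b)] If the part of $u$ is not exceptional, then $\lambda(u)$ is frequent
and $\sigma(u)=\row(\lambda(u))$, because the representatives of the rare
labels also lie outside the part of $u$.
\end{enumerate}
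Set $\Phi(\alpha,\beta)=1$ if and only if $\alpha$ and $\beta$ are both
non-zero and there is a frequent label $a$ such that either $\alpha=\row(a)$
and $\beta_a=1$, or $\beta=\row(a)$ and $\alpha_a=1$.

Let $u,v$ be vertices of $P$ with labels $b,c$, where the part of $u$ is not
exceptional. We claim that $\Phi(\sigma(u),\sigma(v))=R_0(b,c)$. By (a) and (b)
we have $\sigma(u)_c=\sigma(v)_b=R_0(b,c)$. If this value is $1$, then both
types are non-zero, and the choice $a=b$ shows that
$\Phi(\sigma(u),\sigma(v))=1$. Conversely, suppose that a frequent label $a$
witnesses $\Phi(\sigma(u),\sigma(v))=1$. If $\sigma(u)=\row(a)$ and
$\sigma(v)_a=1$, then
\[ R_0(b,c)=\sigma(u)_c=R_0(a,c)=\sigma(v)_a=1. \]
If $\sigma(v)=\row(a)$ and $\sigma(u)_a=1$, then likewise
$R_0(b,c)=\sigma(v)_b=R_0(a,b)=\sigma(u)_a=1$. This proves the claim.

It follows that no edge of $P^\sigma$ leaves a non-exceptional part. So every
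component of $P^\sigma$ meets at most $2m$ parts. We label each vertex of such
a component by the index of its part among these, its old label, and its type.
Together with the trivial partition followed by the restrictions of
$\cP_2,\ldots,\cP_d$, this gives an $(m',d-1)$-model of the component. (For
$d=1$, the new labeling is injective because $\lambda$ is injective on each
part.) Hence $P^\sigma\in\cB^*$.

Now let $f$ be an embedding of $P$ into some $C\in\cF$, and suppose that a set
$U$ induces an obstruction of $\cB^*$ in $C^{\sigma_f}$. Since $|U|\le t$, the
set $f(V(P_i))\cup U$ defines a $t$-extension of $P_i$ realized by $f|_{P_i}$.
This extension is then also realized inside $P$. All representatives belong to
$P_i$, so corresponding vertices have the same types. Thus $P^\sigma$ contains
the same obstruction, a contradiction.
\end{proof}

To reduce the number of typings, we will replace many typings by their
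majority, and we need a measure that decreases when we do so. Given an
$(m,d)$-model of $C$, the pairs $(i,Y)$ with $Y\in\cP_i$ are the \emph{nodes}
of a rooted tree, in which the parent of $(i,Y)$ is the node $(i-1,Y')$ with
$Y\subseteq Y'$. The node $(i,Y)$ \emph{contains} the vertices of $Y$. A
\emph{subtree} is a set $A$ of nodes that includes the root and is closed under
taking parents. We write $A(u)$ for the deepest node of $A$ that contains $u$.
A typing $\sigma$ is \emph{supported} by $A$ if $\sigma(u)=h(\lambda(u),A(u))$
for some $h:[m]\times A\to\Gamma$. The \emph{complexity} of $\sigma$ is the
least number of nodes in a subtree that supports it. This is a positive
integer.

\begin{obs}\label{obs:support}
For a scheme with pattern $P$, every typing $\sigma_f$ has complexity at most
$1+d|P|$.
\end{obs}

Indeed, let $A$ consist of the root and all nodes that contain a vertex of
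$f(P)$. For each vertex $x$ of $f(P)$, the node $A(u)$ determines the last
level at which $u$ and $x$ share a part. Together with $\lambda(u)$, this
determines whether $u$ is equal or adjacent to $x$.

\begin{lem}\label{lem:sunflower}
For all $z\ge1$ and $r\ge2$ there is a number $N(z,r)$, depending only on $z$,
$r$, and $m$, with the following property. Among any $N(z,r)$ distinct typings
of complexity at most $z$ of a graph with an $(m,d)$-model, we can find $r$
typings $\sigma_1,\ldots,\sigma_r$ for which there is a typing $\sigma^*$ of
complexity at most $z-1$ such that, for every vertex $u$, we have
$\sigma_i(u)\ne\sigma^*(u)$ for at most one $i$.
\end{lem}

\begin{proof}
Choose for each typing a supporting subtree with at most $z$ nodes. Each such
subtree supports at most $L=|\Gamma|^{mz}$ typings. Hence, if $N(z,r)$ is large
enough, the sunflower lemma \cite{ErdosR60} gives $rL$ of our typings whose
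subtrees are distinct and pairwise intersect in the same set $A^*$. This set is
a subtree with at most $z-1$ nodes. Among these typings there are $r$, say
$\sigma_i(u)=h_i(\lambda(u),A_i(u))$ for $i\in[r]$, whose functions $h_i$ have
the same restriction $h$ to $[m]\times A^*$. Let
$\sigma^*(u)=h(\lambda(u),A^*(u))$. If $\sigma_i(u)\ne\sigma^*(u)$, then
$A_i(u)\ne A^*(u)$, so $A_i$ includes the child of $A^*(u)$ that contains $u$.
This child is not in $A^*$, so it belongs to at most one $A_i$.
\end{proof}

\begin{lem}\label{lem:shrubscheme}
There are bounded $p$ and $q$ such that every non-empty family
$\cF\subseteq\cM(m,d)$ has a $(p,q)$-scheme to $\cB$.
\end{lem}

\begin{proof}
Fix an $(m,d)$-model of each member of $\cF$. Call a scheme with set of types
$\Gamma$ \emph{$z$-good} if its pattern embeds into a member, it satisfies
(S2), and all typings that it defines on members have complexity at most $z$.
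By Lemma~\ref{lem:first} and Observation~\ref{obs:support}, there is a $z$-good
scheme for which $z$ and the size of the pattern are bounded.

Consider a $z$-good scheme with pattern $P$, and let
\[ r=\max\{t+1,\,N(z,3)\},\qquad N=N(z,r). \]
If it defines fewer than $N$ typings on each member, then (S3) holds with
$q=N$. We will show that otherwise there is a $(z-1)$-good scheme, with a
pattern whose size is bounded in terms of $|P|$ and $N$. No scheme is $0$-good,
so a bounded number of repetitions of this step proves the lemma.

Suppose then that $f_1,\ldots,f_N$ are embeddings of $P$ into one member that
define distinct typings. Let $P'$ be the subgraph induced by their images and,
for each pair of these typings, by a vertex on which the two differ. We regard
the $f_i$ as embeddings into $P'$. Let $Q$ be a $1$-saturation of $P'$. For an
embedding $g$ of $Q$ into a graph, write $\sigma^g_i=\sigma_{g\circ f_i}$. For
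every $g$, the typings $\sigma^g_1,\ldots,\sigma^g_N$ are pairwise distinct,
because they already differ on $g(P')$.

Take one embedding $g_0$ of $Q$ into a member and apply
Lemma~\ref{lem:sunflower} to its $N$ typings. We obtain a set $I\subseteq[N]$
of size $r$ such that the following holds for $g=g_0$:
\begin{equation}\label{eq:almost}
\text{for every vertex $u$, all but at most one of the types $\sigma^g_i(u)$,
$i\in I$, are equal.}
\end{equation}
We claim that \eqref{eq:almost} holds for every embedding $g$ of $Q$ into a
member. Indeed, the tuple $(\sigma_i^g(u))_{i\in I}$ depends only on which
vertices of $g(P')$ are adjacent or equal to $u$. By saturation, some vertex
$y$ of $Q$ has the same adjacencies and equalities with $P'$. So this tuple
equals $(\sigma_i^{g_0}(g_0(y)))_{i\in I}$.

The new scheme has pattern $Q$ and the same function $\Phi$. Its typing
$\tau_g$ assigns to $u$ the type that occurs in more than half of the positions
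of $(\sigma_i^g(u))_{i\in I}$, or $0$ if there is no such type. This is a
scheme in the sense of Definition~\ref{def:scheme}. Let $g$ be an embedding of
$Q$ into some $C\in\cF$.

For (S2), consider a set $U$ of at most $t$ vertices of $C$. By
\eqref{eq:almost} and $r>t$, there is an $i\in I$ such that $\tau_g$ agrees
with $\sigma_i^g$ on all of $U$. The old scheme satisfies (S2), so $U$ does not
induce an obstruction of $\cB^*$ in $C^{\tau_g}$.

For the complexity, we use $r\ge N(z,3)$ and apply Lemma~\ref{lem:sunflower} to
the distinct typings $\sigma_i^g$, $i\in I$. We obtain three of them and a
typing $\sigma^*$ of complexity at most $z-1$. At every vertex, at least two of
the three agree with $\sigma^*$, and by \eqref{eq:almost} at least two agree
with $\tau_g$. Hence $\tau_g=\sigma^*$, and the new scheme is $(z-1)$-good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shrub}]
We show by induction on $d$, for all $m$ at once, that $\cM(m,d)$ is
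$\kappa$-independent for some $\kappa=\kappa(m,d)$. For $d=0$ this is
Observation~\ref{obs:base}. For $d\ge1$ we apply Lemma~\ref{lem:step} with
$\cA=\cM(m,d)$ and $\cB=\cM(m',d-1)$. For large enough $p$ and $q$, its
hypotheses hold by Theorem~\ref{thm:ganian} and Lemma~\ref{lem:shrubscheme}.
The theorem now follows from Lemma~\ref{lem:deck} and
Theorem~\ref{thm:ganian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vi}]
We first note that $\cC\subseteq\cM(m,1)$ for some $m$. Given a set $S$ that
witnesses the vertex integrity of $G\in\cC$, let $\cP_1$ consist of the
singletons of $S$ and the components of $G-S$. Give each vertex of $S$ its own
label. Number the vertices within each component, and label each of them by its
number, the numbers of its neighbors in the component, and its neighbors in
$S$. Adjacency is then determined as Definition~\ref{def:model} requires.

Let $H\not\cong G$. By Lemma~\ref{lem:kelly}, it suffices to find a graph $F$,
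of size bounded in terms of $m$, with $s(F,G)\ne s(F,H)$. If
$H\notin\cM(m,1)$, we take an obstruction contained in $H$. Otherwise,
Lemma~\ref{lem:shrubscheme} gives a $(p,q)$-scheme from $\{G,H\}$ to
$\cM(m',0)$. Let $X(C,f)$ be the graph $C^{\sigma_f}$ colored by $\sigma_f$.
Let $\cX$ be the set of these graphs for $C\in\{G,H\}$, up to isomorphism. It
has at most $2q$ members, and their components have at most $m'$ vertices.

Fix $X_0\in\cX$. For each other $X\in\cX$, let $F_X$ be a largest component
whose multiplicities in $X$ and $X_0$ differ, so that
$s(F_X,X)\ne s(F_X,X_0)$. The function
\[ \Theta(C)=\sum_{f}\ \prod_{X\in\cX\setminus\{X_0\}}
\Big(s\big(F_X,X(C,f)\big)-s(F_X,X)\Big), \]
where $f$ ranges over the embeddings of the pattern into $C$, is non-zero on
exactly one of $G$ and $H$, namely the one from which $X_0$ arises. Grouping
tuples by their union, as in Lemma~\ref{lem:step}, expresses $\Theta$ as a
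linear combination of functions $s(F,\cdot)$ with $|F|\le p+2qm'$. One of them
distinguishes $G$ from $H$.
\end{proof}

\section{Lower Bounds}

We now show that the hypotheses of our upper bounds are necessary. We use two
families of examples. The first forces cards of linear size. It extends a known
pair of unions of two paths \cite{SpinozaW19} to their flips, by a parity
argument in the style of Cai, F\"urer, and Immerman \cite{CaiFI92}. The second
forces cards of polynomial size. It comes from the classical pigeonhole
argument for the Prouhet--Tarry--Escott problem (see \cite{BorweinI94}).

\subparagraph*{Construction} Let $rP_t$ be the graph on $[r]\times[t]$ whose
edges join $(i,j)$ to $(i,j+1)$ for all $i\in[r]$ and $j<t$. The vertex $(i,j)$
is in \emph{row} $i$ and \emph{layer} $j$. A \emph{flipped $rP_t$} is any flip
of $rP_t$ in which the type of a vertex is its layer.

\begin{enumerate}
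\item Let $t\ge2$ and let $D$ be a flipped $2P_t$. For $i\in\{1,2\}$, let $D_i$
be the subgraph of $D$ induced by the vertex $(1,1)$, the layers
$2,\ldots,t-1$, and the vertex $(i,t)$.
\item For a non-empty finite set $B$ of positive integers, let $S_B$ be the
disjoint union of the stars $K_{1,b}$ with $b\in B$.
\end{enumerate}

The graphs $D_1$ and $D_2$ differ only in whether their two end vertices are in
the same row, and a card must meet every layer to detect this.

\begin{lem}\label{lem:examples}
These graphs have the following properties.
\begin{enumerate}
\item $|D_1|=2t-2$ and $\rho(D_1)\ge t$.
\item For every large $n$ there is a set $B$ with $|S_B|\le n$ and
$\rho(S_B)=\Omega(n^{1/4}/\sqrt{\log n})$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first property, consider a set $U\subseteq V(D_1)$ that misses some
layer, and let $j$ be the first layer it misses. Exchanging the two rows in all
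layers after $j$ is an automorphism of $D$ minus layer $j$, and it maps $U$ to
a subset of $V(D_2)$ that meets the same layers. This is a bijection between
the vertex sets of $D_1$ and of $D_2$ that miss a layer, and it preserves the
induced subgraph up to isomorphism. In particular, $D_1$ and $D_2$ have the
same $(t-1)$-deck.

In each graph, the remaining sets of size $t$ are the $2^{t-2}$ sets with one
vertex in every layer. Before the flip, such a set induces $t-1-c$ edges, where
$c$ is the number of times that it changes row. The number $c$ is even in $D_1$
and odd in $D_2$. The flip reverses the same number of pairs in all these sets.
So the number of induced edges always has one parity in $D_1$, and always has
the other in $D_2$. It follows that $D_1$ and $D_2$ have different numbers of
induced $t$-vertex subgraphs with an even number of edges. Hence they are not
isomorphic, and $\rho(D_1)\ge t$.

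For the second property, let $w=\lfloor\sqrt n\rfloor-1$. The $2^w-1$ graphs
$S_B$ with $\emptyset\ne B\subseteq[w]$ are pairwise non-isomorphic and have at
most $w(w+1)\le n$ vertices. Their connected induced subgraphs on $j$ vertices
are all isomorphic to $K_{1,j-1}$, and each $S_B$ has at most $n^j$ of them. So
the counts of the connected graphs on at most $k$ vertices form one of at most
$(n+1)^{k^2}$ lists. This is less than $2^w-1$ for some
$k=\Omega(n^{1/4}/\sqrt{\log n})$. By Lemma~\ref{lem:kelly}, two of our graphs
then have the same counts of all graphs on at most $k$ vertices. They are not
isomorphic, so they have more than $k$ vertices and satisfy $\rho>k$.
\end{proof}

We can now classify the monotone classes.

\begin{thm}\label{thm:monotone}
Let $\cC$ be a monotone class.
\begin{enumerate}
\item If $\cC$ has bounded vertex integrity, then $\rho_\cC(n)=O(1)$.
\item If $\cC$ has unbounded vertex integrity and bounded tree-depth, then
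$\rho_\cC(n)=\Omega(n^{1/4}/\sqrt{\log n})$ and $\rho_\cC(n)=O(\sqrt n)$.
\item If $\cC$ has unbounded tree-depth, then $\rho_\cC(n)>n/2$ for all
$n\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds are Theorems~\ref{thm:vi} and~\ref{thm:td}. In the third case,
$\cC$ contains all paths, and hence $2P_t$ for all $t$. We apply
Lemma~\ref{lem:examples} with $D=2P_t$ and $t=\lfloor n/2\rfloor+1$.

In the second case, it suffices by Lemma~\ref{lem:examples} to show that $\cC$
contains all graphs $S_B$. Let $\cC\subseteq\cT_d$, let $w\ge2$, and set
$L=w^{2^d}$. Connected members of $\cC$ have diameter less than $2^d$, so those
with $L$ vertices have a vertex of degree at least $w$. Take $G\in\cC$ of
vertex integrity more than $wL$, and a maximal collection of disjoint connected
$L$-vertex subgraphs of $G$. Deleting them leaves components with fewer than
$L$ vertices, so the collection has at least $w$ members. Thus $G$ contains $w$
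disjoint copies of $K_{1,w}$, and therefore contains $S_B$ as a subgraph for
every $B\subseteq[w]$.
\end{proof}

For dense classes we use a characterization due to M\"ahlmann
\cite{Mahlmann25}. The \emph{half-graph} of order $t$ has vertices
$a_1,\ldots,a_t,b_1,\ldots,b_t$ and the edges $a_ib_j$ with $i\le j$. A
\emph{flipped half-graph} is a flip of it in which the type of a vertex is its
side. M\"ahlmann proved that a hereditary class has bounded shrub-depth if and
only if, for some $t$, it contains no flipped half-graph of order $t$ and no
flipped $tP_t$.

\begin{thm}\label{thm:hereditary}
Let $\cC$ be a hereditary class that, for some $t_0$, contains no flipped
half-graph of order $t_0$. If $\cC$ has bounded shrub-depth, then
$\rho_\cC(n)=O(\sqrt n)$. Otherwise, $\rho_\cC(n)>n/2$ for all $n\ge2$.
\end{thm}

\begin{proof}
The first statement is Theorem~\ref{thm:shrub}. Suppose that $\cC$ has
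unbounded shrub-depth. For each $t\ge t_0$ it contains no flipped half-graph of
order $t$, so it contains a flipped $tP_t$. Being hereditary, it contains a
flipped $2P_t$ for every $t\ge2$, and also the corresponding graph $D_1$. We
apply Lemma~\ref{lem:examples} with $t=\lfloor n/2\rfloor+1$.
\end{proof}

\section{Conclusions}

We have shown that graphs of bounded shrub-depth are determined by cards of
size $O(\sqrt n)$, and we have characterized the monotone classes for which
cards of constant or sublinear size suffice. Our results say nothing about the
small members of a class, since the constants involved are very large, and the
conjectures of Kelly and Ulam remain open for general graphs. The first
question we leave is whether the exponent $1/2$ can be lowered for all classes
of bounded shrub-depth at once. The second is whether the factor $d^{O(d^2)}$
in Theorem~\ref{thm:td} can be replaced by $2^{O(d)}$. This would be best
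possible, since Lemma~\ref{lem:examples} with $D=2P_t$ and $t=2^d-1$ shows that
a factor $\Omega(2^{d/2})$ is needed. Finally, we would like to extend
Theorem~\ref{thm:hereditary} to a classification of all hereditary classes.
Induced subgraphs of half-graphs behave much like binary words, and in view of
\cite{KrasikovR97} we do not expect them alone to force cards of linear size.
Cographs are a natural next case.

\end{document}
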